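\documentclass[11pt,a4paper]{amsart}

\title{Boolean term orders with only one flip}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theoremintro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\one}{{\mathbf 1}}

\begin{document}

\begin{abstract}
For every $n\ge 34$ we construct a Boolean term order (also called a comparative probability order) on $n$ elements whose only flippable pair is the central one. The central pair is flippable in every order, so this determines the minimum number of flips, which Maclagan asked for, and answers a question of Chevyrev, Searles and Slinko. The order obtained by making the flip has no other flip either. Moreover, every term order on $m$ elements is the restriction of such an order on $m+34$ elements.
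\end{abstract}

\maketitle

\section*{\bf Introduction}

A Boolean term order is a total order on the subsets of $[n]=\{1,\dots,n\}$ that starts with the empty set and is compatible with disjoint unions. A flip reverses one comparison between two disjoint sets and leaves all other comparisons between disjoint sets unchanged. Precise definitions are in Section~\ref{sec.prelim}. These orders and their flips appear in at least three areas.

In Commutative Algebra, they are the term orders of the exterior algebra. Those given by a weight vector are called \emph{coherent}, and their flips include the wall crossings of the arrangement of all hyperplanes with normal vector in $\{-1,0,1\}^n$ \cite{Maclagan}.

In Decision Theory, they are de Finetti's comparative probability orders. Kraft, Pratt and Seidenberg \cite{KPS} showed that non-coherent ones exist from $n=5$ on. A coherent order is determined by its flippable comparisons \cite{FPR,CCS}, so their number measures how much must be known in order to identify it.

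In Geometric Combinatorics, Maclagan \cite{Maclagan} showed that they give one-element extensions of the oriented matroid of the root system $B_n$. This places them, next to triangulations and zonotopal tilings, within the generalized Baues problem \cite{Reiner}. A basic question for each of these families is how few flips an object can have.

A coherent term order has at least $n$ flippable pairs. For a general one, the only pair known to be always flippable is the \emph{central pair}, formed by the two sets in the middle of the order. Maclagan constructed orders with $n-1$ flippable pairs for all $n\ge 6$, and asked for a lower bound valid for all term orders \cite[Section 7]{Maclagan}. For $n=5$ and $n=6$ the minimum is $5$ \cite{CCS}. Chevyrev, Searles and Slinko \cite[Sections 2.3 and 5]{CSS} asked again for the minimum, and in particular whether the central pair can be the only flippable one. We know of no published family in which the number of flips stays bounded as $n$ grows.

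Our starting point is the idea with which Santos \cite{Santos-toric} disconnected graphs of triangulations and toric Hilbert schemes. He takes a graph oriented so that reversing any edge creates a directed triangle, and turns it into a part of a triangulation that no flip can alter. We turn such an orientation into a set of ties of a weight vector, broken so that none of them can be flipped. This freezes only a small part of the order. The new step is to notice that suitable ties also prevent flips \emph{elsewhere}, and that two systems of ties can be interlocked so that each removes the flips of the other.

Section~\ref{sec.prelim} contains the definitions and the interlocking construction (Theorem~\ref{thm.interlock} and Corollary~\ref{coro.interlock}). Sections~\ref{sec.28} and~\ref{sec.6} supply its two ingredients, which are orders on $28$ and on $6$ elements. Everything is checked by hand. The outcome is the following.

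\begin{theoremintro}\label{thm.main}
Let $n\ge 34$ and let $\prec_0$ be any Boolean term order on the subsets of $\{35,\dots,n\}$. There is a Boolean term order $\prec$ on $n$ elements with these properties:
\begin{enumerate}
\item Its only flippable pair is the central pair $[n]\setminus\{2,4,5\}\prec\{2,4,5\}$.
\item The order obtained by flipping that pair has no other flippable pair.
\item Both orders restrict to $\prec_0$ on the subsets of $\{35,\dots,n\}$.
\end{enumerate}
\end{theoremintro}

Santos's earlier paper \cite{Santos-noflips} gave a triangulation with no flips. Because of the central pair, Theorem~\ref{thm.main} is the closest analogue that term orders allow: the two orders form a whole connected component of the graph of flips, and no component can be smaller. Part (3) says that the flippable comparisons of a general order may carry no information about most of it, in contrast with the coherent case.

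We can also prescribe the number of flips, and count the examples. Let $t(m)$ be the number of Boolean term orders on $m$ elements, with $t(0)=1$.

\begin{theoremintro}\label{thm.count}
Let $n\ge 34$. The minimum number of flippable pairs of a Boolean term order on $n$ elements is $1$, and every number from $1$ to $n-33$ occurs. The graph of flips has at least $t(n-34)$ connected components consisting of a single edge.
\end{theoremintro}

\begin{proof}
The first and last statements follow from Theorem~\ref{thm.main}, since different choices of $\prec_0$ give different components.

For the other values we use a step from \cite{Maclagan}. Extend an order by a new element, declared larger than the set of all the old ones. A pair that avoids the new element is flippable if and only if it was flippable before. A disjoint pair $A\prec B$ that involves the new element has it in $B$. Such a pair is consecutive only if $A$ consists of all the old elements, and then it is the new central pair. So the step adds exactly one flippable pair. To get $k$ of them, apply it $k-1$ times to an order with one flippable pair on $n-k+1\ge34$ elements.
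\end{proof}

Two related problems are not solved here:
\begin{itemize}
\item What is the \emph{smallest $n$} for which the central pair can be the only flippable one? Leaving aside the trivial case $n=1$, it lies between $7$ and $34$. We have no reason to believe that $34$ is optimal.
\item What is the \emph{maximum} number of flippable pairs? It is at least the Fibonacci number $F_{n+1}$ and at most about $1.7087^n$. Searles conjectures that the lower bound is the truth for coherent orders \cite{CoSeSl,CSS}.
\end{itemize}

\section{Term orders and flips}\label{sec.prelim}

\subsection{Term orders as cones}

The following definitions are those of \cite{Maclagan}.

\begin{defi}
A \emph{Boolean term order}, or \emph{term order}, on $n$ elements is a total order $\prec$ on the subsets of $[n]$ such that:
\begin{enumerate}
\item[(i)] $\emptyset\prec A$ for every non-empty $A$.
\item[(ii)] If $A\prec B$ and $D$ is disjoint from $A\cup B$, then $A\cup D\prec B\cup D$.
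\end{enumerate}
We call $(A\cup D,B\cup D)$ a \emph{translate} of $(A,B)$, allowing $D=\emptyset$. A pair of disjoint sets $A\prec B$ is \emph{flippable} if each of its translates consists of two consecutive sets. If in addition $A\ne\emptyset$, exchanging the two sets in every translate gives a new term order, and this operation is a \emph{flip}.
\end{defi}

By (ii), $A\prec B$ is equivalent to $A\setminus B\prec B\setminus A$. Hence complementation reverses the order, and the two middle sets are complements of each other. They have no translate but themselves, which is why the central pair is flippable.

It is convenient to work with vectors. Let $\C_n=\{-1,0,1\}^n$, let $e_A$ be the indicator vector of $A$, and let $\one$ be the all-ones vector. We write $\C$ when the dimension is clear. A \emph{cone} in a linear subspace $F\subseteq\R^n$ is a set $P$ of non-zero vectors of $F\cap\C_n$ such that:
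\begin{itemize}
\item $P$ contains exactly one of $x$ and $-x$, for every non-zero $x\in F\cap \C_n$.
\item No three elements of $P$ add up to zero.
\end{itemize}
An element of $P$ is \emph{irreducible} if it is not the sum of two elements of $P$. Replacing $x\in P$ by $-x$ gives a cone exactly when $x$ is irreducible.

The next statement is known \cite{Fishburn,Maclagan,CCS}; see \cite[Section 2]{CSS}. We include its proof, which is short.

\begin{proposition}\label{prop.cones}
\begin{enumerate}
\item Term orders correspond bijectively to cones in $\R^n$ containing the unit vectors, via $P=\{e_B-e_A: A\prec B\}$.
\item A disjoint pair $A\prec B$ is flippable if and only if $e_B-e_A$ is irreducible. The flip replaces this vector by its opposite.
\end{enumerate}
\end{proposition}

\begin{proof}
Each vector of $\C_n$ equals $e_B-e_A$ for a unique disjoint pair $(A,B)$, and the pairs with that difference are the translates of $(A,B)$. Suppose that three vectors of $\C_n$ add up to zero. In each coordinate their entries are $0,0,0$ or a permutation of $1,-1,0$. Working coordinate by coordinate, we can therefore write them as
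\[
e_Y-e_X,\qquad e_Z-e_Y,\qquad e_X-e_Z
\]
for some sets $X,Y,Z$. So cones are the same as tournaments on the subsets of $[n]$ that satisfy (ii) and have no directed triangle, that is, total orders satisfying (ii). Given (ii), condition (i) needs to be checked only for singletons. This proves (1).

By the same observation, $e_B-e_A$ is a sum of two elements of $P$ if and only if some set lies strictly between the two members of some translate of $(A,B)$. This proves (2).
\end{proof}

From now on we identify term orders with their cones, and construct them lexicographically. A \emph{test} is a map $\chi:\C_n\to\{-1,0,1\}$ with $\chi(-x)=-\chi(x)$ and the following property: if three vectors add up to zero and $\chi$ is non-negative on all of them, then it vanishes on all of them.

The sign of a linear form is a test. If $Q$ is a term order on some of the coordinates, so is the \emph{sign in $Q$}, which equals $1$, $0$ or $-1$ according to whether the projection to those coordinates is in $Q$, is zero, or is in $-Q$.

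\begin{lemma}\label{lemma.lex}
Let $\chi_1,\dots,\chi_k$ be tests whose set of common zeros is $F\cap \C_n$ for a subspace $F$, and let $T$ be a cone in $F$. Then $T$, together with the vectors whose first non-vanishing test is positive, is a cone in $\R^n$.
\end{lemma}

\begin{proof}
Exactly one of $x$ and $-x$ is chosen for each $x\neq0$. Suppose that three chosen vectors add up to zero. They are not all in $T$, so there is a first test that fails to vanish on at least one of them. That test is non-negative on all three, a contradiction.
\end{proof}

\subsection{Ties and locally acyclic orientations}

\begin{defi}\label{defi.ties}
A \emph{weighted order} is a term order $P$ together with a linear form $w$ with positive coefficients such that $w(x)\ge0$ for all $x\in P$. Its set of \emph{ties} is $T=\{x\in P: w(x)=0\}$. We say that $T$ is:
\begin{itemize}
\item \emph{frozen}, if every element of $T$ is the sum of two elements of $T$;
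\item \emph{extendable}, if $T\neq\emptyset$ and for every $t\in T$ there is a $t'\in T$ with $t+t'\in T$.
\end{itemize}
\end{defi}

Informally, frozen means that there is no smallest tie, and extendable means that there is no largest one. For a coherent order with $T\ne\emptyset$ both are impossible. Extendability will be used in the following form.

\begin{lemma}\label{lemma.subtract}
If $T$ is extendable, then for every $x\in \C_n$ with $w(x)=0$ there is a $t\in T$ with $x-t\in\C_n$.
\end{lemma}

\begin{proof}
If $x\in T$ take $t=x$, and if $x=0$ take any $t\in T$. Otherwise $-x\in T$, and we take $t$ with $-x+t\in T$.
\end{proof}

Frozen ties will come from graphs. Following \cite{Santos-toric}, and taking as simplicial complex the one formed by all the cliques, we call an orientation of a graph $G$ \emph{locally acyclic} if it has no directed triangle. An arc $u\to v$ is \emph{reversible} if its reversal keeps this property, that is, if there is no path $u\to p\to v$.

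Let $V$ be the vertex set of $G$, and let $X\subset\R^V$ be the space of vectors with coordinate sum zero. The \emph{edge vectors} are the vectors $e_v-e_u$ with $u$ and $v$ adjacent. A linear map $\Lambda:X\to\R^k$ \emph{represents} $G$ if:
\begin{itemize}
\item $\Lambda(x)\in\C_k$ if and only if $x$ is zero or an edge vector.
\item The image of each edge vector has at least two non-zero entries.
\end{itemize}
Such a map is injective, because the first condition makes its kernel finite.

\begin{proposition}\label{prop.graph}
Suppose that $\Lambda:X\to\R^k$ represents $G$, and fix a locally acyclic orientation of $G$. After changing the signs of some coordinates of $\Lambda$, there is a weighted order on $k$ elements whose set of ties is
\[
T=\{\Lambda(e_v-e_u): u\to v\}.
\]
If the orientation has no reversible arcs, then $T$ is frozen.
\end{proposition}

\begin{proof}
Let $L=\Lambda(X)$. Three edge vectors add up to zero only when the corresponding arcs form a directed triangle. Hence $T$ is a cone in $L$.

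A generic linear form $w$ vanishing on $L$ does not vanish at any point of $\C_k\setminus L$. No unit vector lies in $L$, so the coefficients of $w$ are non-zero, and we change the signs of coordinates to make them positive. By Lemma~\ref{lemma.lex}, $T\cup\{x\in\C_k:w(x)>0\}$ is a cone, and it contains the unit vectors.

Finally, a path $u\to p\to v$ writes the tie of the arc $u\to v$ as a sum of two ties.
\end{proof}

\subsection{Interlocking two weighted orders}

Let $(P_1,w_1)$ and $(P_2,w_2)$ be weighted orders on $n_1$ and $n_2$ elements, with ties $T_1$ and $T_2$. Let $P_3$ be any term order on $m\ge0$ elements. Write the vectors of $\C_{n_1+n_2+m}$ as $(x,y,z)$ and apply to them five tests, in this order:
\begin{enumerate}
\item[(T1)] the sign of $w_1(x)$;
\item[(T2)] the sign of $w_2(y)$;
\item[(T3)] the sign of $z$ in $P_3$;
\item[(T4)] the sign of $x$ in $P_1$;
\item[(T5)] the sign of $y$ in $P_2$.
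\end{enumerate}
Their only common zero is the origin. By Lemma~\ref{lemma.lex} they define a cone $P$. It contains the unit vectors, so it is a term order, and it restricts to $P_3$ on the last $m$ elements. The important feature is that the ties of $w_1$ are broken \emph{after} $w_2$ has been consulted, but \emph{before} the ties of $w_2$ are broken.

We often abbreviate $(y,z)$ as $u$. Tests (T2) and (T3) give:
\begin{equation}\label{eq.monotone}
\text{if $w_1(x)=0$, $u\ne0$ and $u$ has no negative entry, then $(x,u)\in P$.}
\end{equation}

\begin{theorem}\label{thm.interlock}
Suppose that $T_1$ is extendable, and that $T_2$ is both frozen and extendable. Then the irreducible elements of $P$ are exactly the vectors $(x,-\one)$ where $x$ is irreducible in $P_1$ and $w_1(x)>0$.
\end{theorem}

\begin{proof}
Let $v=(x,y,z)\in P$. We distinguish cases according to the first test that does not vanish on $v$.

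\emph{Test (T5).} Here $x=0$, $z=0$ and $y\in T_2$. Since $T_2$ is frozen, $v$ is reducible.

\emph{Test (T4).} Here $x\in T_1$, $w_2(y)=0$ and $z=0$. By Lemma~\ref{lemma.subtract} there is a $t\in T_2$ with $y-t\in\C$. Then
\[
v=(x,y-t,0)+(0,t,0).
\]
The first summand is in $P$ by (T4), and the second by (T5).

\emph{Test (T2) or (T3).} Here $w_1(x)=0$, so there is a $t\in T_1$ with $x-t\in\C$. Then
\[
v=(x-t,y,z)+(t,0,0).
\]
The first summand agrees with $v$ on the first three tests, so it is in $P$. The second is in $P$ by (T4).

\emph{Test (T1).} Write $v=(x,u)$, with $w_1(x)>0$. If $u_i\ne-1$ for some $i$, then
\begin{equation}\label{eq.unit}
v=(x,u-e_i)+(0,e_i)
\end{equation}
is reducible. So assume that $u=-\one$. If $x=x'+x''$ with $x',x''\in P_1$, we may suppose that $w_1(x')>0$, and then
\begin{equation}\label{eq.split}
v=(x',-\one)+(x'',0)
\end{equation}
is reducible.

Conversely, suppose that $(x,-\one)=(x',u')+(x'',u'')$ with both summands in $P$. Then $u'$ and $u''$ have no positive entry, and $w_1(x')\ge 0$. If $w_1(x')>0$, then $x'\in P_1$. If $w_1(x')=0$, then \eqref{eq.monotone} applied to $-(x',u')$ forces $u'=0$, and again $x'\in P_1$. The same holds for $x''$, so $x$ is reducible in $P_1$.
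\end{proof}

\begin{corollary}\label{coro.interlock}
Under the hypotheses of Theorem~\ref{thm.interlock}, let $x^*$ be an irreducible element of $P_1$ with $w_1(x^*)>0$. Suppose that:
\begin{enumerate}
\item[(a)] Every other $x\in P_1$ with $w_1(x)>0$ is the sum of two elements of $P_1\setminus\{x^*\}$.
\item[(b)] There is a $t\in T_1$ with $x^*+t\in\C$.
\end{enumerate}
Then $v^*=(x^*,-\one)$ is the only irreducible element of $P$. The term order $P'$ obtained by replacing $v^*$ with $-v^*$ has $-v^*$ as its only irreducible element.
\end{corollary}

\begin{proof}
The statement about $P$ follows from the theorem and (a). The vector $-v^*$ is irreducible in $P'$, because reversing it gives back the cone $P$. It remains to write every $v=(x,u)\in P\setminus\{v^*\}$ as a sum of two elements of $P\setminus\{v^*\}$.

If $w_1(x)=0$, the summands found above also have $w_1=0$, so neither is $v^*$. If $w_1(x)>0$ and $u=-\one$, we use \eqref{eq.split} with the decomposition provided by (a). If $w_1(x)>0$ and $u\ne-\one$, we can use \eqref{eq.unit} except when $v=(x^*,-\one+e_i)$. In that case we take $t$ as in (b) and write
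\[
v=(x^*+t,-\one)+(-t,e_i).
\]
The first summand is in $P$ by (T1), and the second by \eqref{eq.monotone}. Neither equals $v^*$.
\end{proof}

\section{An order on 28 elements, based on a circulant graph}\label{sec.28}

Let $G$ be the graph with vertex set $\Z/15$ and arcs
\[
u\to u+s,\qquad s\in S:=\{1,2,4,8\}.
\]
The sets $S$ and $-S$ are disjoint, and their union is the group of units of $\Z/15$. So this is an orientation of a simple graph. Orientations without reversible edges, including one on $15$ vertices, are discussed in \cite{Santos-toric}, and we claim no novelty for this one. What we need from it is that \emph{all} its triangles are acyclic, and that $G$ can be represented with few coordinates.

\begin{theorem}\label{thm.28}
There is a weighted order on $28$ elements whose ties are frozen and extendable.
\end{theorem}

\begin{proof}
The orientation is locally acyclic and has no reversible arcs (Lemma~\ref{lemma.orient}), and $G$ is represented by a map to $\R^{28}$ (Lemma~\ref{lemma.represent}). Proposition~\ref{prop.graph} then gives a weighted order with frozen ties, one for each arc.

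The set $S$ is invariant under doubling. So the ties of $u\to u+s$ and $u+s\to u+2s$ add up to the tie of $u\to u+2s$, and the ties are extendable.
\end{proof}

We now prove the two lemmas.

\begin{lemma}\label{lemma.orient}
The orientation of $G$ is locally acyclic and has no reversible arcs.
\end{lemma}

\begin{proof}
A directed triangle would give three numbers in $\{1,2,4,8\}$ whose sum is a multiple of $15$. The sum is at most $24$, so it would equal $15$. But $15$ has four ones in binary, and a sum of three powers of two has at most three.

For $s\in S$ we have $8s\in S$ and $16s=s$ in $\Z/15$. Hence the arc $u\to u+s$ is accompanied by the path $u\to u+8s\to u+s$.
\end{proof}

Using $\Z/15\cong\Z/3\times\Z/5$, we arrange the vertices as the entries of a $3\times5$ matrix. Two vertices are adjacent when their difference is a unit, that is, when they lie in different rows and in different columns. The space $X$ now consists of the real matrices $x=(x_{ij})$, $1\le i\le 3$, $1\le j\le 5$, whose entries add up to zero.

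Let $r_i$ and $c_j$ denote the row and column sums of $x$. We define $\Lambda:X\to\R^{28}$ by the following linear forms:
\begin{itemize}
\item The 15 forms $f_{ij}=3x_{ij}-r_i-c_j$.
\item The 5 column sums $c_j$.
\item The 8 entries $x_{ij}$ with $i\le2$ and $j\le4$.
\end{itemize}

\begin{lemma}\label{lemma.represent}
The map $\Lambda$ represents $G$.
\end{lemma}

\begin{proof}
Let $x=e_v-e_u$ be an edge vector. The row and the column of $v$ have sum $1$, those of $u$ have sum $-1$, and all other rows and columns have sum $0$. So $f$ equals $1$ at $v$ and $-1$ at $u$. At any other position we have $x_{ij}=0$ and $|r_i+c_j|\le1$. Hence $\Lambda(x)$ lies in $\C_{28}$ and has at least two non-zero entries.

Conversely, suppose that $\Lambda(x)\in\C_{28}$. We proceed in three steps.

\emph{The matrix $x$ is integral.} For $i\le2$, the row sum $r_i=3x_{i1}-c_1-f_{i1}$ is an integer, and hence so is $x_{i5}$. The column sums then show that the third row is integral too.

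\emph{All row sums lie in $\{-1,0,1\}$.} Since $\sum_j c_j=0$, we have $\sum_j f_{ij}=-2r_i$, so $|r_i|\le2$. Suppose that $r_i=2$. Then $3x_{ij}=2+c_j+f_{ij}$ lies between $0$ and $4$. So row $i$ consists of two ones and three zeros, and $c_j=-1$ at each of the zeros. This gives $\sum_jc_j\le-1$, a contradiction. The case $r_i=-2$ is symmetric.

\emph{The matrix $x$ is zero or an edge vector.} In the equation $3x_{ij}=r_i+c_j+f_{ij}$, each of the three summands now lies in $\{-1,0,1\}$. Therefore $x_{ij}=1$ if $r_i=c_j=1$, $x_{ij}=-1$ if $r_i=c_j=-1$, and $x_{ij}=0$ otherwise.

If $x\ne0$, then it has entries of both signs. The positive ones fill the rectangle $I\times J$, where $I=\{i:r_i=1\}$ and $J=\{j:c_j=1\}$. A row in $I$ has no negative entry and has sum $1$, so $|J|=1$. In the same way $|I|=1$. Thus there is a single positive entry, and by symmetry a single negative one. Their rows have different sums, and so do their columns. Hence the two positions are adjacent in $G$.
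\end{proof}

\section{An order on 6 elements, based on the Kraft--Pratt--Seidenberg example}\label{sec.6}

The order of Section~\ref{sec.28} may have many flips outside its ties. To remove them we need an order with extendable ties that has just one flip outside its own ties.

In this section we write sets as strings, so that $245$ stands for $\{2,4,5\}$. Consider the linear forms
\[
w(x)=x_1+2x_2+3x_3+4x_4+5x_5+6x_6,\qquad g(x)=x_3+x_5+2x_6 .
\]
We compare two subsets of $[6]$ first by their \emph{weight} $w$. If the weights agree, a set without the element $1$ precedes a set with it. If this does not decide, the set with the smaller value of $g$ comes first.

Since $w=x_1+2(x_2+2x_4+x_5)+3g$, the undecided vectors are those in the subspace $F$ given by
\[
x_1=0,\qquad x_2+2x_4=-x_5,\qquad x_3+2x_6=-x_5 .
\]
The only point of $F\cap\C_6$ with $x_5=0$ is the origin. There are four points with $x_5=1$, because each of $(x_2,x_4)$ and $(x_3,x_6)$ can be $(-1,0)$ or $(1,-1)$. We decide the four corresponding comparisons by
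\begin{equation}\label{eq.kps}
23\prec5,\qquad 25\prec34,\qquad 35\prec26,\qquad 46\prec235 .
\end{equation}
Three vectors with odd fifth coordinate cannot add up to zero, so this is a cone in $F$. By Lemma~\ref{lemma.lex} we obtain a weighted order $(Q,w)$.

The four vectors in \eqref{eq.kps} do add up to zero. This is the obstruction to coherence found in \cite{KPS}, and it is what allows the ties of $Q$ to be extendable.

Table~\ref{table.order} lists the first half of $Q$, one row for each weight. The second half consists of the complements in reverse order, so it begins with $245$.

\begin{table}[ht]
\begin{tabular}{r|l}
weight & sets, in increasing order\\ \hline
0 & $\emptyset$\\
1 & $1$\\
2 & $2$\\
3 & $3\prec12$\\
4 & $4\prec13$\\
5 & $23\prec5\prec14$\\
6 & $24\prec6\prec123\prec15$\\
7 & $25\prec34\prec124\prec16$\\
8 & $35\prec26\prec125\prec134$\\
9 & $234\prec45\prec36\prec135\prec126$\\
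10 & $46\prec235\prec1234\prec145\prec136$
\end{tabular}
\medskip
\caption{The first 32 sets in the order $Q$.}
\label{table.order}
\end{table}

\begin{theorem}\label{thm.6}
The ties of $(Q,w)$ are extendable. The vector $x^*=e_{245}-e_{136}$ is irreducible in $Q$, has $w(x^*)=1$, and satisfies conditions {\rm(a)} and {\rm(b)} of Corollary~\ref{coro.interlock}.
\end{theorem}

\begin{proof}
Extendability is Lemma~\ref{lemma.extendable}, and condition (a) is Lemma~\ref{lemma.unique}. The vector $x^*$ is irreducible because it comes from the central pair. For (b), the last row of the table shows that $t=e_{136}-e_{145}$ is a tie, and $x^*+t=e_2-e_1$.
\end{proof}

The total weight is $21$. So whenever $A\prec B$ are disjoint, $A$ has weight at most $10$ and appears in the table.

\begin{lemma}\label{lemma.extendable}
The ties of $(Q,w)$ are extendable.
\end{lemma}

\begin{proof}
Let $t=e_B-e_A$ be a tie, with $A$ and $B$ disjoint. It suffices to find a translate $(A',B')$ such that $A'$ is not the first set of its weight, or $B'$ is not the last. Indeed, if $Y\prec A'$ has the same weight as $A'$, then $t'=e_{A'}-e_Y$ and $t+t'=e_{B'}-e_Y$ are both ties. The case $B'\prec Y$ is symmetric.

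We can take $(A',B')=(A,B)$ unless $A$ and $B$ are the two ends of a row. In the rows of weight $8$, $9$ and $10$ the two ends are not disjoint. This leaves five pairs, for which we use the following translates:
\[
\begin{array}{c|c|c}
(A,B) & (A',B') & \text{reason}\\ \hline
(3,12) & (34,124) & 25\prec 34\\
(4,13) & (24,123) & 123\prec 15\\
(23,14) & (235,145) & 46\prec 235\\
(24,15) & (234,135) & 135\prec 126\\
(25,16) & (235,136) & 46\prec 235
\end{array}
\]
In each line, the two sets in the last column have the same weight.
\end{proof}

\begin{lemma}\label{lemma.unique}
Every $x\in Q\setminus\{x^*\}$ with $w(x)>0$ is the sum of two elements of $Q\setminus\{x^*\}$.
\end{lemma}

\begin{proof}
Write $x=e_B-e_A$ with $A$ and $B$ disjoint. The vector $x^*$ has no zero entry, so $(136,245)$ is the only pair with difference $x^*$. Hence it suffices to find a translate $(A',B')$ and a set $Y$ with $A'\prec Y\prec B'$, such that neither $(A',Y)$ nor $(Y,B')$ equals $(136,245)$.

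We have $A\ne136$. Otherwise $B$ would be a subset of $245$ of weight more than $10$, giving $x=x^*$.

Let $Y$ be the immediate successor of $A$, and suppose first that $Y\ne B$. Then $A\prec Y\prec B$ is as required: the equality $(Y,B)=(136,245)$ would give $A=145$, which meets $B$.

If $Y=B$, then $A$ ends a row of the table and $B$ begins the next one. Among such pairs, $(13,23)$, $(14,24)$, $(15,25)$, $(134,234)$ and $(126,46)$ are not disjoint. The other five are dealt with as follows:
\[
\begin{array}{c|c}
(A,B) & A'\prec Y\prec B'\\ \hline
(\emptyset,1) & 3\prec12\prec13\\
(1,2) & 16\prec35\prec26\\
(2,3) & 24\prec6\prec34\\
(12,4) & 123\prec15\prec34\\
(16,35) & 126\prec46\prec235
\end{array}
\]
None of these chains involves the central pair.
\end{proof}

We can now put the two ingredients together.

\begin{proof}[Proof of Theorem~\ref{thm.main}]
Let $P_1$ be the order $Q$ on the elements $1,\dots,6$. Let $P_2$ be the order of Theorem~\ref{thm.28} on the elements $7,\dots,34$, and let $P_3$ be $\prec_0$. By Theorems~\ref{thm.28} and~\ref{thm.6}, all the hypotheses of Corollary~\ref{coro.interlock} hold.

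So the only irreducible element of $P$ is $v^*=(x^*,-\one)$, whose positive entries are those in positions $2$, $4$ and $5$ and whose other entries are all negative. The only irreducible element of $P'$ is $-v^*$. By Proposition~\ref{prop.cones}, these are statements (1) and (2).

The order $P$ restricts to $\prec_0$ by construction. The flip changes only the comparison of $\{2,4,5\}$ with its complement, so $P'$ restricts to $\prec_0$ as well. This is (3).
\end{proof}

\begin{remark}
Each of the four comparisons in \eqref{eq.kps} is flippable in $Q$, since the construction accepts either choice for it. In $P$ these four flips are blocked by the ties of the order on $28$ elements. The flips of that order are in turn blocked by the ties of $Q$.
\end{remark}

\end{document}
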